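\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\F}{\mathbf{F}_q}
\newcommand{\FF}{\mathbf{F}_{q^2}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{Primary: 11E25, 11E12. Secondary: 11E16}

\title[Values of definite binary forms]{A Short Proof that Definite
Binary Quadratic Forms over $\F[t]$ are Determined by their Values}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of a theorem of Bureau and Morales: two
definite binary quadratic forms over $\F[t]$ whose discriminants have
degree at most $m$ are equivalent as soon as they have the same values of
degree at most $3m-2$. One application of the pigeonhole principle
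replaces the elliptic curves of the original proof. The argument is valid
for all odd $q$, including the previously excluded case $q=3$.
\end{abstract}

\maketitle

\section{Introduction}

Can a definite binary quadratic form be recovered from the set of its
values? Over $\Z$ it can, by a theorem of Delone and Watson
\cite{Watson}, except for the multiples of the pair $X^2+XY+Y^2$,
$X^2+3Y^2$. The comparison of the discriminants goes back to Schering
\cite{Schering}; see \cite{FK} for the history.

Over $\F[t]$, with $q$ odd and $q>3$, Bureau and Morales
\cite[Theorem 4.2]{BM} proved that the values of degree at most $3m-2$
suffice, where $m$ is the larger of the degrees of the two discriminants.
Theirs is the only earlier proof known to us. It recovers first the
successive minima, then the discriminant, by means of two auxiliary
lattices at each prime, and lastly the class. The hardest case is that of
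equal minima. There the middle coefficients of the two forms are compared
term by term, by applying Hasse's bound and a smoothness criterion to
three intersections of quadrics in $\mathbf{P}^3$.

In this note we prove the same statement for every odd $q$ (Theorem
\ref{main}), using little more than the classical identity
\eqref{E:gram} for a product of two values. By this identity, such a
product is a square modulo the discriminant, and in Section 3 we see that
no modulus other than a divisor of the discriminant has this property.
This determines the discriminant (Proposition \ref{P:disc}), with no
auxiliary lattices and no previous study of the minima.

The main simplification is in Section 4. Once the discriminants agree,
the same identity shows that middle coefficients need not be compared at
all: it is enough to match two values and one determinant. We attach to
each of $q$ common values an element of norm $1$ in $\FF$. Two of these
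elements agree up to sign, and the determinants then match because
multiplication by an element of norm $1$ has determinant $1$. This
settles the case of equal minima, and the same coincidence settles the
remaining case by a comparison of degrees (Theorem \ref{T:samedisc}).

Several ingredients are borrowed. From \cite{BM} we keep the plan of
finding the discriminant first, through square classes at each prime, and
the truncation of coordinates that produces the bound $3m-2$. The test
values $Q(u,1)$ and the subtraction in our Case 2 come from the second
case of \cite[Theorem 4.1]{BM}. A pigeonhole argument on the points of a
conic up to sign occurs, for another purpose, in \cite[\S 6]{BM2}. Over
$\Z$, Fouvry and Koymans \cite[\S 3]{FK} also compare discriminants by
looking at squares modulo prime powers.

\section{Notation and reduction}

We use the following symbols, with the convention $\deg 0=-\infty$.

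\begin{itemize}
\item[$\F$ :] A finite field with an odd number $q$ of elements
\item[$A$ :] The ring $\F[t]$
\item[$A_p$ :] The completion of $A$ at an irreducible polynomial $p$
\item[$v_p$ :] The valuation of $A_p$.
\end{itemize}

For $a,b,c\in A$, we denote by $Q=(a,b,c)$ the form $aX^2+2bXY+cY^2$, and
call the polynomial $d=b^2-ac$ its {\em discriminant}. Forms related by a
substitution in $\GL_2(A)$ are {\em equivalent}; their discriminants
differ by a factor in $\F^{\times2}$. A {\em value} of $Q$ is a
polynomial $Q(\br)$ with $\br\in A^2$, and $V_k(Q)$ is the set of values
of degree at most $k$.

Let $B$ be the symmetric bilinear form with $B(\br,\br)=Q(\br)$. The Gram
determinant of two vectors $\br,\bs$ gives the identity
\begin{equation}\label{E:gram}
Q(\br)Q(\bs)=B(\br,\bs)^2-d\,\det(\br,\bs)^2 .
\end{equation}
In particular, $aQ(x,y)=(ax+by)^2-dy^2$.

We say that $Q$ is {\em definite} when it has no nontrivial zero over
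$\F((1/t))$, that is, when $d$ is nonzero and has odd degree or
non-square leading coefficient. The leading terms of $f^2$ and $dg^2$ can
then never cancel, so
\begin{equation}\label{E:deg}
\deg(f^2-dg^2)=\max\{2\deg f,\ \deg d+2\deg g\}\qquad (f,g\in A).
\end{equation}

We recall the standard reduction of a definite form $Q$ (see
\cite{Gerstein}). Let $a$ be {\em any} nonzero value of least degree. A
vector representing $a$ is primitive, hence is the first vector of a
basis of $A^2$. Subtracting a suitable multiple of it from the second
vector, we see that $Q$ is equivalent to a form $(a,b,c)$ with
\[
\deg b<\deg a\le\deg c .
\]
Such a form is called {\em reduced}. For it, $d$ and $-ac$ have the same
leading term. Hence the {\em successive minima} $\mu_1(Q)=\deg a$ and
$\mu_2(Q)=\deg c=\deg d-\deg a$ depend only on the class of $Q$.

\section{Products of values and discriminant}

\begin{lem}\label{L:local}
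Let $Q$ be a binary form over $A$ with discriminant $d$, let $p$ be
irreducible and let $n\ge1$. If every product of two values of $Q$ is a
square modulo $p^n$, then $p^n$ divides $d$.
\end{lem}

\begin{proof}
Suppose that $v_p(d)<n$. Since $A/p^nA=A_p/p^nA_p$, the hypothesis also
holds for the values of $Q$ on $A_p^2$. If a product $z$ of two such
values has $v_p(z)<n$, then $z$ is a square in $A_p$. Indeed, $z\equiv
w^2\pmod{p^n}$ gives $w^2/z\in1+pA_p$, and the elements of $1+pA_p$ are
squares by Hensel's lemma.

As $q$ is odd, $Q$ is equivalent over $A_p$ to a diagonal form
$eX^2+fY^2$ with $e\mid f$. We have $v_p(ef)=v_p(d)<n$, so $ef$ is a
square and $f=eg^2$ with $g\in A_p$. Every element of the finite field
$A/pA$ is a sum of two squares, so there is a non-square unit
$\nu=x^2+y^2$ with $x,y\in A_p$. Then $f\nu=e(gx)^2+fy^2$ is a value over
$A_p$. Hence $ef\nu$ is a square as well as $ef$, which is absurd.
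\end{proof}

\begin{prop}\label{P:disc}
Consider two definite binary forms $Q,Q'$ over $A$, of discriminants
$d,d'$, and put $m=\max\{\deg d,\deg d'\}$. The equality
$V_{3m-2}(Q)=V_{3m-2}(Q')$ implies $d/d'\in\F^{\times2}$.
\end{prop}

\begin{proof}
Take $Q=(a,b,c)$ reduced. Each value of $Q$ is congruent modulo $d'$ to a
value $Q(x,y)$ with $\deg x,\deg y\le m-1$. The latter has degree at most
$2(m-1)+\deg c\le 3m-2$, so it is a value of $Q'$. By \eqref{E:gram} for
$Q'$, every product of two values of $Q$ is therefore a square modulo
$d'$, and Lemma \ref{L:local} gives $d'\mid d$. By symmetry,
$d/d'\in\F^\times$.

If $m$ is even, the leading coefficients of $d$ and $d'$ are non-squares,
so their ratio is a square. If $m$ is odd, then $m\le3m-2$, so $a$ and
$c$ are values of $Q'$, and \eqref{E:gram} gives $ac=f^2-d'g^2$ with
$f,g\in A$. Since $\deg(ac)=m$ is odd, \eqref{E:deg} shows that $2\deg
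f<m$ and $g\in\F^\times$. Comparing leading terms, we get $d/d'=g^2$.
\end{proof}

\section{Forms with the same discriminant and the same values}

\begin{lem}\label{L:match}
Let $Q,Q'$ be binary forms over $A$ with the same discriminant, and let
$\br,\bs,\br',\bs'\in A^2$ satisfy
\[
Q(\br)=Q'(\br'),\qquad Q(\bs)=Q'(\bs'),\qquad
\det(\br,\bs)=\pm\det(\br',\bs')\in\F^\times .
\]
Then $Q$ is equivalent to $Q'$.
\end{lem}

\begin{proof}
Both pairs are bases of $A^2$, and $B(\br,\bs)=\pm B'(\br',\bs')$ by
\eqref{E:gram}, where $B'$ is the bilinear form of $Q'$. After a possible
change of sign of $\bs'$, the two Gram matrices are equal.
\end{proof}

\begin{thm}\label{T:samedisc}
Let $Q,Q'$ be definite binary forms over $A$ whose discriminants differ
by a factor in $\F^{\times2}$, and put $\mu=\mu_2(Q)$. If
$V_\mu(Q)=V_\mu(Q')$, then $Q$ is equivalent to $Q'$.
\end{thm}

\begin{proof}
The two forms have the same nonzero values of least degree, so we may
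take them reduced with a common first coefficient: $Q=(a,b,c)$ and
$Q'=(a,b',c')$. Multiplying the second variable of $Q'$ by a constant, we
may assume that both have discriminant $d$, of degree $m$. Then $\deg
c'=\deg c=\mu$, so the hypotheses are symmetric in $Q$ and $Q'$. If
$b=b'=0$, then $c=c'$ and $Q=Q'$. We therefore assume $b\ne0$.

For each $u\in\F$, the value $Q(u,1)$ has degree at most $\mu$, so we can
choose $x_u,y_u\in A$ with $Q(u,1)=Q'(x_u,y_u)$. Multiplication by $a$
turns this equation into
\begin{equation}\label{E:basic}
\alpha_u^2-d=\beta_u^2-dy_u^2,\qquad\text{where}\quad
\alpha_u=au+b,\quad \beta_u=ax_u+b'y_u .
\end{equation}
Since $\deg\alpha_u\le\deg a\le m/2$, it follows from \eqref{E:deg} that
$y_u\in\F$ and $\deg\beta_u\le m/2$.

If $y_u=\pm1$ for some $u$, we conclude by applying Lemma \ref{L:match}
to the pairs $(1,0),(u,1)$ and $(1,0),(x_u,y_u)$. Assume then that
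$y_u^2\ne1$ for all $u$. Now $\beta_u^2-\alpha_u^2=d(y_u^2-1)$ has degree
$m$, so $m=2h$ is even and the leading coefficient $\delta$ of $d$ is a
non-square.

Write $f^*$ for the coefficient of $t^h$ in a polynomial $f$. The
coefficient of $t^m$ in \eqref{E:basic} gives
$(\alpha_u^*)^2-\delta=(\beta_u^*)^2-\delta y_u^2$, which says that
\[
\theta_u=\frac{\beta_u^*+y_u\sqrt\delta}{\alpha_u^*+\sqrt\delta}\in\FF
\]
has norm $1$ over $\F$. The $q+1$ elements of norm $1$ form $(q+1)/2$
pairs $\pm\theta$, and $(q+1)/2<q$. Hence $\theta_u=\pm\theta_v$ for some
$u\ne v$. Changing the sign of $(x_v,y_v)$ changes that of $\theta_v$, so
we may assume $\theta_u=\theta_v=\theta$.

\medskip
\textbf{1}. Suppose that $\deg a=h$. Since $b$ and $b'$ have degree less
than $h$, we have $x_u\in\F$, $\alpha_u^*=a^*u$ and $\beta_u^*=a^*x_u$,
and likewise for $v$. In the basis $1,\sqrt\delta$ of $\FF$ over $\F$,
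multiplication by $\theta$ thus acts by
\[
(a^*u,1)\mapsto(a^*x_u,y_u),\qquad (a^*v,1)\mapsto(a^*x_v,y_v).
\]
The determinant of this linear map is the norm of $\theta$, namely $1$.
Hence $x_uy_v-x_vy_u=u-v$, and Lemma \ref{L:match} applies to the pairs
$(u,1),(v,1)$ and $(x_u,y_u),(x_v,y_v)$.

\medskip
\textbf{2}. Suppose that $\deg a<h$. Then $\alpha_u^*=\alpha_v^*=0$, so
$\theta_u=\theta_v$ means that $y_u=y_v$ and $\beta_u^*=\beta_v^*$. As
$(\beta_u^*)^2=\delta(y_u^2-1)\ne0$, we get $\deg(\beta_u+\beta_v)=h$.
The difference of the equations \eqref{E:basic} for $u$ and $v$, divided
by $a$, is
\[
(u-v)\bigl(a(u+v)+2b\bigr)=(x_u-x_v)(\beta_u+\beta_v).
\]
Since $b\ne0$ and $\deg b<\deg a<h$, the left side is nonzero and has
degree less than $h$. It cannot be a multiple of $\beta_u+\beta_v$, so
this case does not occur.
\end{proof}

The theorem of Bureau and Morales now follows, with no restriction on the
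odd prime power $q$.

\begin{thm}\label{main}
Two definite binary forms $Q,Q'$ over $A$, of discriminants $d,d'$, are
equivalent whenever $V_{3m-2}(Q)=V_{3m-2}(Q')$, where
$m=\max\{\deg d,\deg d'\}$.
\end{thm}

\begin{proof}
Proposition \ref{P:disc} gives $d/d'\in\F^{\times2}$. By Theorem
\ref{T:samedisc}, it remains to check that $V_\mu(Q)=V_\mu(Q')$ for
$\mu=\mu_2(Q)$. If $m\ge1$, this holds because $\mu\le m\le3m-2$. If
$m=0$, then $\mu=0$ and both forms reduce to non-degenerate binary forms
over $\F$, so that $V_0(Q)=\F=V_0(Q')$.
\end{proof}

\end{document}
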